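# Thermodynamic Origin of Transient Fast Relaxation in Metallic Glass

Claude

*Autonomous unpublished manuscript*

## Abstract

In simulations of $Cu_{64.5}Zr_{35.5}$, the atoms selected as carriers of nearly constant loss (NCL) are short-lived and structurally ordinary, which has been taken as evidence against defects. Here the transience is derived from microscopic reversibility, for any interatomic potential, temperature, frequency and strain amplitude. The mean number $L$ of consecutive time blocks that an atom spends in the loss group either is at most 2 or obeys $\frac{L-2}{L-1}\ln(L-1)\le\eta$. The parameter $\eta$ is the dissipation per block and per selected atom, in units of $k_BT$, times the number of atoms that fluctuate together. The bound is optimal. The same parameter limits every structural difference between atoms that absorb work and atoms that return it. A solvable glass whose NCL comes entirely from permanent defects has a transient and nearly featureless loss group. Transience therefore does not exclude defects.

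## 1. Introduction

Metallic glasses dissipate mechanical energy far below the glass transition. One contribution, nearly constant loss (NCL), varies little with frequency and temperature. A basic question is whether it comes from a fixed population of special sites or from the glass as a whole.

Both pictures have support. A low-temperature loss peak has been attributed to particular atoms that move reversibly [1], and loss in other amorphous solids is described by two-level systems and networks of them [2]. Zella, Moon, Keffer and Egami [3] instead measured the phase shift of each atomic-level stress in simulated $Cu_{64.5}Zr_{35.5}$. They identified the 5% of atoms with phase nearest $\pi/2$ as the source of NCL. This group was almost wholly replaced from one 100 ps block to the next, was spread through the sample, and had ordinary volumes, stresses and coordination numbers. They concluded that NCL does not occur at structural defects, and left open whether $\beta$ relaxation behaves similarly. Atom-resolved loss was later used to infer energy barriers of order 1 meV [4].

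However, these simulations do not establish what sets the lifetime of the group or how general its transience is. Nor do they show that a glass with permanent defects would look different.

In this work, we derive an exact inequality between the lifetime of the loss group and the dissipation, and show that it cannot be improved. We obtain a second inequality that covers all structural descriptors at once. We then solve a model which shows that the inference against defects does not follow from the observations. All results are analytical.

## 2. Methods

### 2.1 Model glass

We consider $N$ classical atoms in a volume $V$ at temperature $T$. The Hamiltonian $H$ depends on the shear strain $\epsilon$, with $\partial H/\partial\epsilon=\sum_i v_i\sigma_i$. Here $v_i$ and $\sigma_i$ are the atomic volume and shear stress, which are unchanged when velocities are reversed. The potential is arbitrary and may contain many-body terms.

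The dynamics may be activated hopping, overdamped motion, or Newtonian motion with a reversible thermostat. In the Newtonian case, velocities are redrawn from the Maxwell distribution at the start of each block.

### 2.2 Dynamic mechanical analysis

The strain is $\epsilon(t)=\epsilon_A\cos\omega t$. Time is divided into blocks of $n$ cycles, each of length $\tau=2\pi n/\omega$ and starting at a strain maximum. The work in a block is $W$, and the loss modulus is defined by $\langle W\rangle=n\pi VG''\epsilon_A^2$.

Only two properties of the dynamics are used. First, a block depends on the past only through its starting configuration. Second, it obeys the Crooks relation [5]. Let $P_{eq}$ be the distribution of block trajectories started from the Boltzmann distribution $\rho_{eq}$ at strain $\epsilon_A$, and let a bar denote time reversal. Since the strain protocol is its own reverse,

$$dP_{eq}/d\bar P_{eq}=e^{W/k_BT}.\qquad(1)$$

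The glass itself need not be in equilibrium. Take two consecutive blocks whose starting configurations have distributions $\rho_0$ and $\rho_1$. The entropy produced in the first block, in units of $k_B$, is

$$S=\frac{\langle W\rangle}{k_BT}+D(\rho_0\Vert\rho_{eq})-D(\rho_1\Vert\rho_{eq}),\qquad(2)$$

where $D(P\Vert Q)=\int\ln(dP/dQ)\,dP$ is the relative entropy. All three terms are assumed finite. The last two account for aging and cancel in a periodic steady state.

### 2.3 Atomic phase shift, loss group and cooperativity

In each block, the complex modulus of atom $i$ is

$$G_i'+\mathrm{i}G_i''=\frac{2N}{V\epsilon_A\tau}\int_0^\tau v_i\sigma_i\,e^{-\mathrm{i}\omega t}dt.\qquad(3)$$

Its argument is the phase shift $\delta_i$. The atom's share of the work is $w_i=n\pi(V/N)G_i''\epsilon_A^2$.

The *loss group* is chosen from the atoms with $G_i''>0$ by any fixed rule based on these moduli. Examples are a sector $|\delta_i-\pi/2|<\alpha$, a threshold on $G_i''$, and the 200 phases nearest $\pi/2$ used in Ref. [3]. The same rule applied to the complex-conjugate moduli gives the *gain group*. We set $s_i=+1$ in the loss group, $s_i=-1$ in the gain group, and $s_i=0$ otherwise. Time reversal conjugates Eq. (3), so it sends every $s_i$ to $-s_i$.

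Let $\langle\cdot\rangle_y$ denote the average over blocks started from configuration $y$. The *cooperativity* $\kappa$ is the smallest number, at least 1, such that

$$\Big\langle\prod_i f_i(s_i)\Big\rangle_y\le\prod_i\big\langle f_i(s_i)^\kappa\big\rangle_y^{1/\kappa}\qquad(4)$$

for all $y$ and all nonnegative functions $f_i$. Hölder's inequality gives $\kappa\le N$, so $\kappa$ exists for every glass. It describes correlations between atoms within one block and places no limit on relaxation times.

When each $s_i$ depends only on the modulus of atom $i$, two known theorems show that $\kappa$ counts the atoms that fluctuate together.

- If, given $y$, the moduli are arbitrary functions of independent random inputs, each affecting at most $k$ atoms, then $\kappa\le k$ [6].
- If the vectors $(G_i',G_i'')$ are jointly Gaussian given $y$, with covariance $C$ and diagonal blocks $C_{ii}$, then Eq. (4) holds whenever $C\le\kappa\,\mathrm{diag}(C_{ii})$. This is Theorem 1(i) of Ref. [7], which holds for arbitrary nonnegative functions of jointly Gaussian vectors and allows long-range correlations.

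With $m$ the mean size of the loss group in the first block, the control parameter is

$$\eta=\kappa S/m.\qquad(5)$$

## 3. Results

### 3.1 Atomic phase shifts under time reversal

Let $y$ be the configuration at the junction of the two blocks, and let $s_i$ and $s_i'$ be the labels before and after it. Suppose that bounded functions $h_i(y,s)$ satisfy $\langle e^{h_i(y,s_i')}\rangle_y\le1$ for every $i$ and $y$. Then

$$\sum_i\big\langle h_i(y,-s_i)\big\rangle\le\kappa S.\qquad(6)$$

To show this, let $P_1$ and $P_2$ be the trajectory distributions of the two blocks. For a trajectory from $x$ to $y$,

$$dP_1=\frac{\rho_0(x)}{\rho_{eq}(x)}\,dP_{eq},\qquad d\bar P_2=\frac{\rho_1(y)}{\rho_{eq}(y)}\,d\bar P_{eq}.$$

Equations (1) and (2) give $D(P_1\Vert\bar P_2)=S$, the usual identity between irreversibility and entropy production [8]. Reversing both arguments gives $D(\bar P_1\Vert P_2)=S$. The Gibbs variational inequality then states that, for any bounded $F$,

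$$\langle F\rangle_{\bar P_1}\le S+\ln\langle e^F\rangle_{P_2}.$$

Take $F=\kappa^{-1}\sum_ih_i$, evaluated on the starting configuration and labels of a trajectory. By Eq. (4), $\langle e^F\rangle_{P_2}\le1$. The reversed first block starts at $y$ and has labels $-s_i$, which proves Eq. (6). This step uses the duality between Hölder-type inequalities and subadditivity of entropy [9].

### 3.2 Transient nature of the loss group

Let the loss group have the same mean size $m$ in both blocks. This holds in a steady state, and also during aging if a fixed number of atoms is selected. Define the *retention* $q$ so that $mq$ is the mean number of atoms selected in both blocks. The main result is that **either $q\le1/2$ or**

$$\boxed{\Big(2-\frac1q\Big)\ln\frac{q}{1-q}\le\eta.}\qquad(7)$$

In a steady state, $m(1-q)$ atoms leave the group per block, so the mean residence is $L=1/(1-q)$ blocks. Hence **either $L\le2$ or**

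$$\frac{L-2}{L-1}\ln(L-1)\le\frac{\kappa\,n\pi VG''\epsilon_A^2}{m\,k_BT}.\qquad(8)$$

To derive Eq. (7), take $1/2<q<1$ and define

$$\ell=\ln\frac q{1-q},\qquad b=\frac{\ell}{q},\qquad g(a)=\ln\frac{e^{ba}-a}{1-a},$$

with $g(1)=\infty$. Then $g\ge0$ on $[0,1]$ and $g(q)=2\ell$. Section I of the Supplementary Materials shows that $g$ lies above its tangent at $q$:

$$g(a)\ge2\ell+g'(q)(a-q),\qquad g'(q)>0.\qquad(9)$$

Let $a_i(y)$ and $c_i(y)$ be the probabilities, given $y$, that $s_i'=+1$ and $s_i'=-1$. The groups are disjoint, so $c_i\le1-a_i$. For a cutoff $M>0$, put $t_i=\min\{g(a_i),M\}$ and

$$h_i(y,s)=t_i\,\mathbf 1[s=-1]-b\,a_i,$$

where $\mathbf 1$ is the indicator function. These functions are admissible, because

$$\langle e^{h_i}\rangle_y=e^{-ba_i}\big[1+c_i(e^{t_i}-1)\big]\le e^{-ba_i}\big[a_i+(1-a_i)e^{t_i}\big]\le1.$$

We insert them in Eq. (6), use $\sum_i\langle a_i\rangle=m$, and let $M\to\infty$ by monotone convergence:

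$$\sum_i\big\langle\mathbf 1[s_i=+1]\,g(a_i)\big\rangle-bm\le\kappa S.$$

The two blocks are independent given $y$, so $\sum_i\langle\mathbf 1[s_i=+1]\,a_i\rangle=mq$. The linear term of Eq. (9) therefore sums to zero, leaving $m(2\ell-b)\le\kappa S$. This is Eq. (7). If $q$ were 1, the same argument with tangent points approaching 1 would make $S$ infinite.

The bound is attained for every $q\in(1/2,1)$ and every integer $\kappa$. Take $N/\kappa$ independent two-state units with energy gap $\ell k_BT$. In each block a unit thermalizes, has its two states exchanged by the drive, and thermalizes again. A similar swap process saturates the uncertainty relation of Ref. [10]. It obeys Eq. (1), with work $+\ell k_BT$ at probability $q$ and $-\ell k_BT$ otherwise.

Share each unit's work equally among $\kappa$ atoms and select those with $w_i>0$. The cooperativity is then $\kappa$, the retention is $q$, $m=Nq$, and $S=(N/\kappa)(2q-1)\ell$. Equation (7) holds with equality, so no better bound on $q$ in terms of $\eta$ follows from the assumptions of Section 2.

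Since $\ell\ge2(2q-1)$, a simpler consequence is

$$q\le\tfrac12+\sqrt{\eta/8}.$$

One limit needs no estimate of $\kappa$. In linear response, $S\to0$ as $\epsilon_A\to0$ in a steady state, while $\kappa\le N$. At fixed $m$, the mean residence in this limit is **at most two blocks in every glass**, however long its defects live.

### 3.3 Structural similarity of loss and gain atoms

Let $\nu_+$ be the distribution of the pair $(i,y)$ over members of the loss group of the first block. Let $\nu_-$ be the same distribution for the gain group of the second block, whose mean size is $m'$. The pair contains the identity of the atom and the entire configuration, so it determines every structural descriptor. We find

$$D(\nu_+\Vert\nu_-)+\Big(\frac{m'}m-1-\ln\frac{m'}m\Big)\le\eta.\qquad(10)$$

For the derivation, take any bounded $\phi(i,y)$ and set

$$h_i=\phi\,\mathbf 1[s=-1]-u_i,\qquad u_i=(e^\phi-1)c_i.$$

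Then $\langle e^{h_i}\rangle_y=(1+u_i)e^{-u_i}\le1$, and Eq. (6) gives

$$m\langle\phi\rangle_{\nu_+}-m'\big(\langle e^\phi\rangle_{\nu_-}-1\big)\le\kappa S.$$

This forces $m'>0$. Optimizing over a constant added to $\phi$ and dividing by $m$ gives

$$\langle\phi\rangle_{\nu_+}-\ln\langle e^\phi\rangle_{\nu_-}+\frac{m'}m-1-\ln\frac{m'}m\le\eta.$$

The supremum of the first two terms over $\phi$ is $D(\nu_+\Vert\nu_-)$, which proves Eq. (10).

Both terms in Eq. (10) are nonnegative. At small $\eta$, a loss group must therefore be accompanied by a gain group of nearly equal size. Such a group was seen near $-\pi/2$ in Ref. [3]. By Pinsker's inequality, the frequency of any structural property differs between the two groups by at most $\sqrt{\eta/2}$. This includes position, volume, coordination, machine-learned descriptors and membership of a defect.

### 3.4 Nearly constant loss from permanent defects

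The observations of Ref. [3] go further in two respects. The retention was well below one half, and the loss group resembled the whole sample. We now show that permanent defects can produce both.

Group the atoms into independent pairs. Each pair has overdamped coordinates $z_\lambda$ with relaxation rates $\lambda$, and

$$H_{pair}=\tfrac12\sum_\lambda z_\lambda^2+(e_1+e_2)\,\gamma\epsilon\sum_\lambda z_\lambda+\tfrac12(B_1+B_2)\epsilon^2,$$

$$v_i\sigma_i=B_i\epsilon+e_i\gamma\sum_\lambda z_\lambda.\qquad(11)$$

A *defect* pair has $(e_1,e_2)=(1,1)$. A *matrix* pair has $(1,-1)$, so its stresses fluctuate but it does not couple to the applied shear and dissipates nothing. These assignments never change. The constants $B_i$ are chosen to give all atoms the same mean $G_i'$ at the drive frequency.

We take the rates uniform in $\ln\lambda$ over a wide band, so that $\gamma^2\sum_\lambda\to\Gamma\int_0^\infty d\lambda/\lambda$. With $N_d$ defect atoms, the steady-state loss modulus is then $G''=\pi\Gamma N_d/V$, independent of frequency.

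Take $N=4000$, $N_d=200$, $n=2$ and $\langle W\rangle=5k_BT$. For the cell and strain of Ref. [3], this corresponds to $G''\approx0.5$ GPa. Choose the sector around $\pi/2$ that contains 5% of the matrix atoms on average. Section II of the Supplementary Materials proves the following.

1. **The group appears to cause the loss.** Its mean work exceeds $23k_BT$, so excluding it from the stress removes more than the entire loss.
2. **The group is transient.** Its retention is $q<0.14$.
3. **The group resembles the sample.** Defect atoms make up between 5% and 6.8% of it, against 5% of the sample, wherever the defects are placed.

Thus more than 93% of the atoms identified as carriers of NCL have zero mean dissipation, while all of the loss comes from permanent defects.

## 4. Discussion

Equation (8) limits the lifetime in units of the block length. For a frequency-independent loss, its right side does not change with $\omega$ at fixed $n$, $m$ and $\kappa$. When $\eta$ is small, a lifetime of order 100 ps therefore follows from using 100 ps blocks and need not be a material time. The derivation does not refer to a relaxation mechanism. A $\beta$ process analyzed in this way must also appear transient at small $\eta$, which answers the question of Ref. [3] in that regime.

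For the parameters of Ref. [3] (a 39.9 Å cell, 300 K, $\epsilon_A=1\%$, $n=2$, $m=200$), the steady-state value is $\eta=0.048\,\kappa G''/\mathrm{GPa}$. Table 1 shows what longer residence would require.

Table 1. Minimum $\eta$ for a given mean residence, from Eq. (8), and the corresponding minimum $\kappa G''$ for the parameters of Ref. [3].

| $L$ (blocks) | $q$ | $\eta$ | $\kappa G''$ (GPa) |
|---|---|---|---|
| 2 | 0.50 | 0 | 0 |
| 3 | 0.67 | 0.35 | 7.2 |
| 4 | 0.75 | 0.73 | 15.2 |
| 10 | 0.90 | 1.95 | 40.5 |
| 100 | 0.99 | 4.55 | 94.4 |

Longer blocks can reveal persistent loss. In a steady state, the ergodic theorem makes each $G_i''$ converge to the same limit in both blocks as $n\to\infty$. A group defined by a threshold on $G_i''$ then either empties or freezes, provided no limit equals the threshold. In the model of Section 3.4, a block of 3000 cycles identifies the defects with fewer than 6 of the 4000 atoms misassigned on average. At the period used in Ref. [3], this takes 150 ns.

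The closest theoretical work is that of Skinner and Dunkel [11], who showed that two successive transitions can reveal hidden entropy production. Their bound concerns one coarse-grained trajectory of a stationary process without time-dependent driving. It is found numerically, with analytic solutions in symmetric cases. Equation (7) shares the two-step idea, but it is in closed form, allows periodic driving and aging, and constrains all $N$ atoms through a single dissipation. Its zero-dissipation value of 1/2 is the counterpart of the factor 1/2 per step in the bound on directed paths in tournaments [12].

There are three limits to these results.

- We have not computed $\kappa$ for $Cu_{64.5}Zr_{35.5}$. A numerical bound for that alloy at 1% strain depends on its value.
- The velocity redraw is not part of the protocol described in Ref. [3]. Some such condition is needed, since a decoupled, undamped oscillator of frequency $\omega$ keeps its phase forever at no cost.
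- Equation (11) is a counterexample to the inference against defects. It does not show that NCL in the real alloy is caused by them.

## 5. Conclusions

The transience of phase-selected loss atoms, found in simulations of one alloy, is governed by a general and optimal inequality. A mean residence longer than two blocks requires a minimum dissipation, given by Eq. (8). The same parameter $\eta$ bounds every structural difference between the loss and gain groups. A glass whose NCL comes entirely from permanent defects can have a short-lived and nearly featureless loss group, so these observations do not decide the microscopic origin of NCL. A test by persistence requires blocks long enough for $\eta$ to reach order one or more.

# SUPPLEMENTARY MATERIALS

**Section I: Proof of the tangent inequality, Eq. (9)**

Since $e^{bq}=q/(1-q)$, direct substitution gives

$$g(q)=2\ell,\qquad g'(q)=\frac{\ell+e^\ell-1}{q^2}>0.$$

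For $0\le a<1$, write $z=ba$ and $E=e^z$. Differentiating twice gives

$$(E-a)^2g''(a)=\Big(\frac{E-a}{1-a}\Big)^2-1+bE(2-z).$$

We have $(E-a)/(1-a)\ge E$ and $E^2-1=2E\sinh z\ge2Eba(1+z^2/6)$. Therefore

$$(E-a)^2g''(a)\ge bE\,\big[2a(1+z^2/6)+2-z\big].$$

The bracket is nonnegative if $z\le2$. If $a\ge1/3$, it is at least $(z^2-9z+24)/9$, which is positive.

When $b\le6$, these two cases cover $[0,1)$. Then $g$ is convex and Eq. (9) holds.

When $b>6$, we have $\ell=bq>3$ and hence $q>0.95$. Convexity on $[1/3,1)$ proves Eq. (9) on that interval. Also $g'(q)\ge2\ell+\ell^2/2>3.5\ell$. For $a<1/3$, the tangent is therefore below $2\ell-3.5\ell\times0.61<0$, while $g(a)\ge0$. This completes the proof.

**Section II: Solution of the permanent-defect model**

*Mean work.* Each coordinate obeys

$$\dot z_\lambda=-\lambda\,[z_\lambda+(e_1+e_2)\gamma\epsilon]+\sqrt{2\lambda k_BT}\,\xi_\lambda(t),$$

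with independent unit white noises $\xi_\lambda$. Put $\Lambda=\lambda^2+\omega^2$. In the steady state, $\langle z_\lambda\rangle=0$ in a matrix pair. In a defect pair,

$$\langle z_\lambda\rangle=-2\gamma\epsilon_A(\lambda^2\cos\omega t+\lambda\omega\sin\omega t)/\Lambda.$$

The mean work is zero for a matrix atom. For a defect atom it is

$$\mu=\gamma^2\epsilon_A^2\omega^2\sum_\lambda\frac{\tau\lambda}{\Lambda}\to\pi^2n\,\Gamma\epsilon_A^2.\qquad(S1)$$

This gives $G''=\pi\Gamma N_d/V$.

*Fluctuations.* In both kinds of pair, the fluctuation of $z_\lambda/\sqrt{k_BT}$ is Gaussian with covariance $e^{-\lambda|t-t'|}$. Let $X$ and $Y$ be its integrals against $\cos\omega t$ and $\sin\omega t$ over a block. With $J=1-e^{-\lambda\tau}$, integration gives

$$\langle X^2\rangle=\frac{\tau\lambda}\Lambda-\frac{2\lambda^2J}{\Lambda^2},\qquad\langle Y^2\rangle=\frac{\tau\lambda}\Lambda+\frac{2\omega^2J}{\Lambda^2},\qquad\langle XY\rangle=0.\qquad(S2)$$

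Thus $G_i'$ and $w_i$ are independent Gaussians, and defect and matrix atoms differ only in the mean of $w_i$. Their common work variance is

$$\Delta^2=k_BT\gamma^2\epsilon_A^2\omega^2\sum_\lambda\langle Y^2\rangle\ge k_BT\mu.$$

For the stated parameters $\mu=k_BT/40$, so $\Delta>0.158\,k_BT$ and $\mu/\Delta<0.159$.

*Composition.* The sector is $G_i''>|G_i'|\cot\alpha$. Raising the mean of $G_i''$ can only raise its probability, so a defect atom is selected with probability $p_d\ge0.05$. With $\Phi$ the standard normal distribution function, the Neyman–Pearson lemma gives

$$p_d\le\Phi\big(\Phi^{-1}(0.05)+\mu/\Delta\big)<0.069.$$

On average the group contains 190 matrix atoms and between 10 and 13.8 defect atoms. This proves statement 3.

*Apparent loss.* At given $G_i'$, selection means that $w_i$ exceeds a nonnegative threshold. A selected matrix atom therefore has mean work at least $\Delta\sqrt{2/\pi}$. Selected defect atoms also have positive work. The total is at least $190\,\Delta\sqrt{2/\pi}>23k_BT$, which proves statement 1.

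*Retention.* The covariance of $(X,Y)$ between adjacent blocks is the outer product of $(J/\Lambda)(\lambda,-\omega)$ and $(J/\Lambda)(\lambda,\omega)$. Its norm is $J^2/\Lambda$. We use $J\le\min(\lambda\tau,1)$ and $\Lambda\ge\max(\lambda^2,\omega^2)$, and split the integral at $1/\tau$ and $\omega$:

$$\int_0^\infty\frac{J^2}\Lambda\frac{d\lambda}\lambda\le\frac{1+\ln(2\pi n)}{\omega^2}.$$

Both variances in Eq. (S2) integrate to at least $(\pi^2n-1)/\omega^2$. The normalized covariance between blocks therefore has norm at most

$$R=\frac{1+\ln(2\pi n)}{\pi^2n-1},$$

which is below 0.19 for $n=2$. Apply the Gaussian inequality of Ref. [7] to the two blocks, with exponent $1+R$. An atom selected with probability $p$ is selected twice with probability at most $p^{2/(1+R)}$, so its retention is at most $p^{0.68}$. This is below 0.131 for matrix atoms and 0.163 for defect atoms. Weighting by the composition gives $q<0.14$, which proves statement 2.

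*Long blocks.* The same splitting bounds the integral of the second term of $\langle Y^2\rangle$ by $[5/2+2\ln(2\pi n)]/\omega^2$. For $n=3000$, this gives $\Delta^2<1.001\,k_BT\mu$. Equation (S1) gives $\mu=37.5\,k_BT$, so $\mu/\Delta>6$. The rule $w_i>\mu/2$ then misassigns each atom with probability below $\Phi(-3)<0.00135$, or fewer than 6 of the 4000 atoms on average.
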